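\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ed}{\epsilon_{dd}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Thermal fluctuations of a dipolar Bose gas in an isotropic speckle of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three-dimensional dipolar Bose gas in an isotropic laser speckle at low temperature, using the Bogoliubov theory built on the exact disordered condensate. For every strength, sign and correlation length of the speckle, and throughout the stable range of the dipolar interaction, we prove that the thermal depletion and anomalous density follow a $T^2$ law and the free energy a $T^4$ law. The coefficients are given exactly by the superfluid tensor and one further static constant. Their expansion provides the mixed disorder--temperature terms that are absent from the Huang--Meng approach. We also obtain the mixed term of the anisotropic superfluid fraction to first order in the disorder variance. Weak short-range disorder raises the thermal depletion of a contact gas but lowers that of a strongly dipolar one.
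\end{abstract}

\maketitle

\section{Introduction}

A Bose gas in a random potential is a simple system in which condensation and superfluidity respond differently to the same perturbation. Huang and Meng calculated both responses for weak disorder \cite{HM}. Their theory was then extended to sound propagation \cite{GPS} and to thermodynamics \cite{LV}. With cold atoms the disorder is usually a laser speckle, an unbounded and non-Gaussian field whose isotropic three-dimensional (3D) correlator was derived in Ref.~\cite{AP}.

The dipole-dipole interaction (DDI) makes the superfluid density anisotropic even when the disorder is isotropic \cite{KP,NBP}. Finite temperatures were treated by Ghabour and Pelster for white noise \cite{GP} and by Boudjem\^aa for the 3D speckle \cite{Bou}. Later work added Lee-Huang-Yang and three-body terms, again for weak disorder \cite{later}. In Refs.~\cite{GP,Bou} the quasiparticles are those of the clean gas. Each observable is therefore the sum of a zero-temperature part, of first order in the disorder strength $R$, and a thermal part that does not depend on the disorder.

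How does the speckle change the thermal part? For contact interactions, the depletion and the normal density have been studied to order $R$ \cite{LV,GM14,Mul}, and strong disorder has been approached by a self-consistent decoupling \cite{Yuk}. Hydrodynamics suggests a general answer. It gives the $T^2$ depletion of a uniform superfluid \cite{Fer}, the sound velocity of a disordered one \cite{GPS,KP,Gei}, and the $T^4$ normal density without Galilean invariance \cite{BPS}. However, it assumes that long-wavelength phonons exhaust the low-energy states. In a speckle this needs proof, because arbitrarily high barriers and deep wells occur, and weakly connected regions carry slow modes of their own.

In this paper we derive the low-temperature depletion, anomalous density and free energy from the Bogoliubov equations, with no expansion in the disorder and no hydrodynamic assumption. To our knowledge this has not been done before, with or without the DDI. For the thermal part of the superfluid tensor we obtain less, namely its exact term of order $RT^4$.

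Section~\ref{model} sets up the Bogoliubov theory of the deformed condensate. In Sec.~\ref{thermal} we derive the low-temperature laws and examine their weak-disorder limit. Section~\ref{super} deals with the superfluid fraction, and Sec.~\ref{conc} concludes. Two appendices contain the estimates on the condensate.

\section{The model}\label{model}

We set $\hbar=m=k_B=1$ and consider bosons of mean density $n$, polarized along $z$, with
\begin{equation}
\hat H=\int\hat\Psi^\dagger\left(-\tfrac12\Delta+U\right)\hat\Psi
+\tfrac12\int :\!\hat\Psi^\dagger\hat\Psi\,F\,\hat\Psi^\dagger\hat\Psi\!:\;.
\end{equation}
The interaction $F$ is the Fourier multiplier
\begin{equation}
f_{\bf k}=g[1+\ed(3\cos^2\theta_{\bf k}-1)]\ \ge\ g_-\equiv g(1-\ed),
\qquad g>0,\quad 0\le\ed<1 .
\end{equation}
The speckle is $U=U_0(|A|^2-1)$, with $U_0$ of either sign. Here $A$ is a circular complex Gaussian field of unit variance whose spectrum fills the ball $k\le1/2\sigma$ uniformly. The power spectrum of $U$ is
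\begin{equation}\label{Rk}
R_k=R\left(1-\tfrac32\sigma k+\tfrac12\sigma^3k^3\right),\qquad R=48\pi^2\sigma^3U_0^2,
\end{equation}
for $k\le1/\sigma$, and zero beyond. Up to normalization this is the correlator of Refs.~\cite{AP,Bou}.

We write $\av{\cdot}$ for the disorder average. A stationary field $\alpha$ is a translation-covariant function of the speckle, and $\|\alpha\|_p=\av{|\alpha|^p}^{1/p}$. It is called smooth if it is bounded together with its derivatives. The field obtained by applying $F$ to $\alpha-\av\alpha$ is denoted by $[F\alpha]$.

The condensate $\psi>0$, with density $\rho=\psi^2$, solves the Gross-Pitaevskii (GP) equation
\begin{equation}\label{GPE}
h\psi=0,\qquad h=-\tfrac12\Delta+V,\qquad V=U+[F\rho]-\mu,\qquad\av\rho=n,
\end{equation}
where the uniform mean field is absorbed in $\mu$. Appendix~\ref{appA} shows that the GP ground states in periodic boxes converge to the unique stationary solution with $\av{\rho^2+|\nabla\psi|^2}<\infty$. It also shows that
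\begin{equation}\label{props}
\|\rho_1-\rho_2\|_2\le\|U_1-U_2\|_2/g_- ,\qquad\qquad
\av{\rho^{-p}}<\infty\quad\text{for all }p>0 .
\end{equation}
The first bound compares such solutions for any two potentials. The second holds for the speckle, uniformly for bounded $U_0$.

We expand $\hat H$ to second order around $\psi$, as in the inhomogeneous Bogoliubov theory of Ref.~\cite{GM11}. The excitation energies are the spectrum of $\Omega$, where
\begin{equation}\label{Omega}
\Omega^{-2}=h^{-1/2}(h+2\psi F\psi)^{-1}h^{-1/2}.
\end{equation}
All quadratic forms are closed from compactly supported functions. A normalized mode $e$ of $\Omega$ has the Bogoliubov amplitudes $u\pm v=h^{\mp1/2}\Omega^{\pm1/2}e$.

We work in infinite volume, where sums over modes become the trace per unit volume $\tau$. That is, $\tau[X]$ is the disorder average of the trace of $X$ over a unit cube. With $N(\varepsilon)=(e^{\varepsilon/T}-1)^{-1}$, the thermal parts of the noncondensed and anomalous densities are
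\begin{equation}\label{defs}
\tilde n_T=X_++X_-,\qquad\tilde m_T=-X_++X_-,\qquad
X_\pm=\tfrac12\tau\!\left[h^{\mp1/2}\,\Omega^{\pm1}N(\Omega)\,h^{\mp1/2}\right].
\end{equation}
They describe atoms outside the deformed condensate. The static deformation, called $n_R$ in Ref.~\cite{Bou}, is contained in $\psi$. The thermal free energy density is ${\cal F}_T=T\tau[\ln(1-e^{-\Omega/T})]$, and ${\cal N}(\varepsilon)=\tau[1_{\Omega\le\varepsilon}]$ counts the modes per unit volume.

Two static quantities will enter the results:
\begin{align}
{\bf v}\cdot\hat n_s{\bf v}&=\inf_\varphi\ \av{\rho\,|{\bf v}+\nabla\varphi|^2},\label{ns}\\
\gamma&=\inf_{\av{\rho y}=1}\ \av{\tfrac14\rho|\nabla y|^2+\rho y\,[F(\rho y)]},\label{gam}
\end{align}
with $\varphi$ and $y$ smooth stationary fields. The first is the GP superfluid tensor. It is diagonal, with components $n_s^\parallel$ and $n_s^\perp$, and the Cauchy-Schwarz inequality gives $\av{1/\rho}^{-1}\le\hat n_s\le n$. The second, $\gamma\ge0$, is the extra stiffness against compression caused by the disorder. For a unit vector ${\bf p}$ we put
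\begin{equation}\label{c}
n_s({\bf p})=n_s^\parallel\cos^2\theta_{\bf p}+n_s^\perp\sin^2\theta_{\bf p},
\qquad c({\bf p})^2=n_s({\bf p})\,(f_{\bf p}+\gamma).
\end{equation}
An overline denotes the average over ${\bf p}$.

\section{Thermal fluctuations and thermodynamics in the isotropic speckle}\label{thermal}

Our main result is the following. For all $U_0$, all $\sigma,n>0$ and all $0\le\ed<1$,
\begin{align}
{\cal N}(\varepsilon)&=\frac{\varepsilon^3}{6\pi^2}\,\overline{c^{-3}}+o(\varepsilon^3),\label{debye}\\
\tilde n_T&=\frac{T^2}{12}\,\overline{\left(\frac{n}{n_s\,c}\right)}+o(T^2),
\qquad\tilde m_T=-\tilde n_T+O(T^3),\label{main}\\
{\cal F}_T&=-\frac{\pi^2T^4}{90}\,\overline{c^{-3}}+o(T^4),\label{free}
\end{align}
as $\varepsilon\to0$ and $T\to0$.

The derivation uses the correctors of stochastic homogenization \cite{hom}, together with singular-value estimates in the spirit of Birman and Solomyak \cite{BS}. For uniformly elliptic acoustic operators, the analogue of Eq.~(\ref{debye}) goes back to Kozlov (see Ref.~\cite{Naj}). Here we have no pointwise bounds on $\rho$, the operator is nonlocal, and Eq.~(\ref{main}) involves the mode functions as well as their energies.

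\emph{Singular values.} Let $s_t(X)=\inf\{\lambda:\tau[1_{|X|>\lambda}]\le t\}$. The operators with $s_t<\infty$ for all $t>0$ form an algebra, in which identities need only be checked on a $\tau$-dense domain. One has \cite{FK}
\begin{equation}
s_{t+t'}(X+Y)\le s_t(X)+s_{t'}(Y),\qquad s_{t+t'}(XY)\le s_t(X)s_{t'}(Y),\qquad s_t(X^*)=s_t(X).
\end{equation}
Moreover $\tau[|X|^p]=\int_0^\infty s_t(X)^p\,dt$, so that $s_t(X)^p\le\tau[|X|^p]/t$.

Let $D=-i\nabla$. For a stationary field $\alpha$, a multiplier $\omega$ and $p\ge2$,
\[
\tau[|\alpha\,\omega(D)|^p]\le\av{|\alpha|^p}\int\frac{d^3q}{(2\pi)^3}|\omega({\bf q})|^p .
\]
This Kato-Seiler-Simon inequality is an identity for $p=2$, is the operator norm bound for $p=\infty$, and follows in between by interpolation. For $\beta>3/p$ it gives
\begin{equation}\label{KSS}
s_t\big(\alpha|D|^{-\beta}1_{|D|>\kappa}\big)\le C\|\alpha\|_p\,t^{-1/p}\kappa^{3/p-\beta},
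\qquad s_t\big(\alpha|D|^{-\beta}\big)\le C\|\alpha\|_p\,t^{-\beta/3}.
\end{equation}
For the second bound, note that the projection on $|D|\le\kappa$ has trace $\kappa^3/6\pi^2$, and choose $\kappa$ so that this equals $t/2$.

\emph{A bound on the slow modes.} The GP equation implies $2(\zeta,h\zeta)=\int\rho|\nabla(\zeta/\psi)|^2$. In particular $h$ has no kernel, since $\psi$ is not square integrable. Define
\[
S=\psi^{-1}(2h)^{-1/2},\qquad\Gamma_1=\psi\nabla S .
\]
Then $\Gamma_1$ is an isometry, and
\begin{equation}\label{fact}
S=\Delta^{-1}\nabla\cdot\psi^{-1}\Gamma_1,\qquad
\psi S=\big(\psi|D|^{-4/5}\big)\big(|D|^{4/5}\Delta^{-1}\nabla\cdot\psi^{-1}\big)\Gamma_1 .
\end{equation}
Indeed, applied to a vector, the two sides of the first identity differ by a harmonic function. This function is zero, because averages of $|\zeta|/\psi$ over large balls vanish for square integrable $\zeta$. Since $\|\psi\|_4$ and $\|\psi^{-1}\|_{16}$ are finite, Eq.~(\ref{KSS}) yields
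\begin{equation}\label{apriori}
s_t(S)+s_t(\psi S)\le Ct^{-1/3}\qquad(t>0).
\end{equation}

For the density fluctuations we define
\[
J\zeta=\big(\tfrac12\psi\nabla(\zeta/\rho),\,F^{1/2}\zeta\big),\qquad
\chi=(J^*J)^{-1}\le1/g_- ,\qquad\Gamma_2=J\chi^{1/2}.
\]
Here $\chi$ is the static density response and $\Gamma_2$ is an isometry. Since $h+2\psi F\psi=2\psi J^*J\psi$ and $F\ge0$, we have
\begin{equation}\label{SchiS}
\Omega^{-2}=S^*\chi S,\qquad\psi^{-1}\chi\psi^{-1}\le2h^{-1}=4(\psi S)^2 .
\end{equation}
Hence $s_t(\Omega^{-2})\le Ct^{-2/3}$, which means that ${\cal N}(\varepsilon)\le C\varepsilon^3$ for all $\varepsilon$.

Equation (\ref{Omega}) also gives $\Omega^{-2}\le h^{-2}$. The square root is operator monotone, so $\Omega^{-1}\le h^{-1}$ and $h^{1/2}\Omega^{-1/2}$ is a contraction. Therefore
\begin{equation}\label{Xminus}
0\le X_-\le\tfrac12\tau[N(\Omega)]\le CT^3 .
\end{equation}

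\emph{Averaging at the thermal scale.} Let $\Pi$ be the projection on $T/\Lambda<|D|<\Lambda T$. For an operator that depends on $T$ and $\Lambda$, consider
\[
\limsup_{\Lambda\to\infty}\ \limsup_{T\to0}\ s_{xT^3}(X).
\]
We call $X$ \emph{tight} if this is finite for every $x>0$, and \emph{negligible} if it is zero for every $x>0$. We write $X\approx Y$ if $X-Y$ is negligible. Sums and products of tight operators are tight, and a tight operator times a negligible one is negligible.

By Eq.~(\ref{apriori}), $TS$ and $T\psi S$ are tight. Furthermore
\begin{equation}\label{cut}
TS\approx T\Pi S,\qquad T\psi S\approx T\psi\Pi S .
\end{equation}
The modes below the shell have trace $T^3/6\pi^2\Lambda^3$. By Eqs.~(\ref{KSS}) and (\ref{fact}), those above it contribute at most $C_x\Lambda^{-1/20}$.

For stationary fields we have
\begin{equation}\label{aver}
\Pi\alpha\Pi\approx\av\alpha\Pi\quad(\|\alpha\|_1<\infty),\qquad
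F\alpha\Pi\approx[F\alpha]\Pi+\av\alpha F\Pi\quad(\|\alpha\|_2<\infty),
\end{equation}
already at fixed $\Lambda$. To see this, take first $\|\alpha\|_2<\infty$, and let $\varpi$ be the spectral measure of $\alpha-\av\alpha$. By ergodicity $\varpi$ has no atom at the origin. For the two differences $X$ in Eq.~(\ref{aver}), $\tau[|X|^2]$ is bounded by the integral over ${\bf q}$ in the shell of
\[
\varpi(k\le2\Lambda T)\qquad\text{and}\qquad\int|f_{{\bf k}+{\bf q}}-f_{\bf k}|^2\,\varpi(d{\bf k}),
\]
respectively. Both integrals are $o(T^3)$. The first relation extends to integrable $\alpha$ because $\tau[|\Pi\alpha\Pi|]\le\|\alpha\|_1\tau[\Pi]$. Applying it to $|\alpha|^2$ shows that $\alpha\Pi$ is tight, with
\begin{equation}\label{aPi}
\limsup_{T\to0}s_{xT^3}(\alpha\Pi)\le\|\alpha\|_2 .
\end{equation}

\emph{Phase response.} Let ${\bf G}_i$ be the limit, in the norm $\|\psi\,\cdot\|_2$, of a minimizing sequence ${\bf e}_i+\nabla\varphi_i$ for Eq.~(\ref{ns}). The Euler equation gives
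\[
\nabla\cdot(\rho{\bf G}_i)=0,\qquad
\av{\rho\,{\bf G}_i\cdot{\bf G}_j}=\av{\rho\,{\bf G}_i\cdot{\bf e}_j}=n_s^{ij}.
\]
Put $K=D\cdot\hat n_sD$ and $Y_1=T\psi{\bf G}_i\partial_iK^{-1}\Pi$, with repeated indices summed. This operator is tight. Integration by parts gives
\[
\Gamma_1^*Y_1=TS^*\Pi-TS^*\alpha_{ij}\,\partial_i\partial_jK^{-1}\Pi,\qquad
\alpha_{ij}=\rho\,{\bf G}_i\cdot{\bf e}_j-n_s^{ij}.
\]

The last term is negligible. The multiplier $\partial_i\partial_jK^{-1}$ is bounded, and each $\alpha=\alpha_{ij}$ has zero mean and $\|\alpha/\psi\|_2<\infty$. Choose a bounded $\alpha'$ with $\|(\alpha-\alpha')/\psi\|_2\le\delta$, so that $|\av{\alpha'}|\le\sqrt n\,\delta$. By Eqs.~(\ref{cut}) and (\ref{aver}),
\[
TS^*\alpha\Pi\approx\av{\alpha'}\,TS^*\Pi+(T\psi S)^*\,\frac{\alpha-\alpha'}{\psi}\,\Pi .
\]
By Eq.~(\ref{aPi}) the limiting singular values of the right side are at most $C_x\delta$, and $\delta$ is arbitrary.

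Next, $T\psi\nabla(1+\varphi_i\partial_i)K^{-1}\Pi$ maps into the range of $\Gamma_1$. It differs from $Y_1$ by two terms. One contains $\psi({\bf G}_i-{\bf e}_i-\nabla\varphi_i)$ and is arbitrarily small by Eq.~(\ref{aPi}). The other, $T\psi\varphi_i\nabla\partial_iK^{-1}\Pi$, is $T$ times a tight operator. Thus $\Gamma_1\Gamma_1^*Y_1\approx Y_1$, and
\begin{equation}\label{phase}
T^2SS^*\approx Y_1^*\Gamma_1\Gamma_1^*Y_1\approx Y_1^*Y_1\approx\Sigma,
\qquad\Sigma\equiv T^2K^{-1}\Pi .
\end{equation}

\emph{Density response.} Along a minimizing sequence for Eq.~(\ref{gam}), $\rho y\to b$ and $\frac12\psi\nabla y\to{\bf w}$ in mean square. The limits satisfy
\[
\av b=1,\qquad\av{|{\bf w}|^2+b[Fb]}=\gamma,\qquad
-\tfrac12\nabla\cdot(\psi{\bf w})=\rho\,(\gamma-[Fb]).
\]
The last relation is the Euler equation; its Lagrange multiplier is identified by testing with $y$. Put $\chi_0=(F+\gamma)^{-1}$ and $Y_2=({\bf w},F^{1/2}b)\chi_0\Pi$. Then
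\[
\Gamma_2^*Y_2=\chi^{1/2}\big(\gamma-[Fb]+Fb\big)\chi_0\Pi
-\tfrac12\chi^{1/2}\psi^{-1}{\bf w}\cdot\nabla\chi_0\Pi .
\]
The first term is $\approx\chi^{1/2}\Pi$ by Eq.~(\ref{aver}).

In the second term $\|\nabla\Pi\|\le\Lambda T$, so the part of ${\bf w}$ on which $\psi>\delta$ is negligible. The operator $T\chi^{1/2}\psi^{-1}$ is tight by Eq.~(\ref{SchiS}). As $T\to0$ the remaining part therefore contributes at most $C_x\Lambda\|{\bf w}1_{\psi\le\delta}\|_2$, which tends to zero with $\delta$ at each fixed $\Lambda$.

As before, $J\rho y\chi_0\Pi$ maps into the range of $\Gamma_2$. It differs from $Y_2$ by an arbitrarily small term and by the negligible term $\frac12\psi y\nabla\chi_0\Pi$. Hence
\begin{equation}\label{dens}
\Pi\chi\Pi\approx Y_2^*Y_2\approx\chi_0(\gamma+F)\chi_0\Pi=\chi_0\Pi .
\end{equation}

\emph{The thermal traces.} Let $Z=T^2\Omega^{-2}$ and $Z_0=\Sigma\chi_0$. The latter is the multiplier $T^2/(cq)^2$ on the shell. By Eqs.~(\ref{SchiS}) and (\ref{phase}), $Z$ has the singular values of $T^2\chi^{1/2}SS^*\chi^{1/2}\approx\chi^{1/2}\Sigma\chi^{1/2}$. This last operator has the singular values of $\Sigma^{1/2}\chi\Sigma^{1/2}$, which is $\approx Z_0$ by Eq.~(\ref{dens}). Consequently
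\[
\lim_{T\to0}s_{xT^3}(Z)=\big(\,\overline{c^{-3}}/6\pi^2x\big)^{2/3},
\]
which is Eq.~(\ref{debye}). Equation (\ref{free}) follows from ${\cal F}_T=-\int{\cal N}(\varepsilon)N(\varepsilon)\,d\varepsilon$ by dominated convergence.

For the depletion, Eqs.~(\ref{phase}) and (\ref{dens}) give, for every integer $j\ge0$,
\[
T^2SZ^jS^*=(T^2SS^*\chi)^j\,T^2SS^*\approx\Sigma Z_0^j .
\]
Both $Z$ and $Z_0$ are below $Cx^{-2/3}$ outside projections of trace $xT^3$. Polynomial approximation on this interval extends the relation to the increasing continuous function $\Phi(z)=z^{-1/2}/(e^{z^{-1/2}}-1)$. Using Eq.~(\ref{cut}) and the tightness of $\psi\Pi$, we obtain
\[
T^2\psi S\,\Phi(Z)\,S^*\psi\approx\psi\,\Sigma\,\Phi(Z_0)\,\psi .
\]
By Eqs.~(\ref{KSS}) and (\ref{apriori}), both sides obey $s_{xT^3}\le Cx^{-2/3}\Phi(Cx^{-2/3})$, uniformly in $T$ and $\Lambda$. This bound is integrable in $x$, so their traces divided by $T^3$ have the same limit. The trace of the left side is $TX_+$, and therefore
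\[
\lim_{T\to0}\frac{X_+}{T^2}
=n\int\frac{d^3q}{(2\pi)^3}\,\frac1{n_sq^2}\,\frac{cq}{e^{cq}-1}
=\frac1{12}\,\overline{\left(\frac n{n_sc}\right)} .
\]
Together with Eq.~(\ref{Xminus}), this proves Eq.~(\ref{main}).

\emph{Weak speckle.} For $U_0=0$ we have $n_s=n$ and $c=c_0\equiv\sqrt{nf_{\bf p}}$. Equation (\ref{main}) then reduces to the thermal terms of Refs.~\cite{GP,Bou}. For the first correction we introduce
\begin{equation}
\int_{\bf k}(\cdots)=\int\frac{d^3k}{(2\pi)^3}\frac{R_k\,(\cdots)}{(E_k+2nf_{\bf k})^2},\qquad
r_{\bf k}=\frac{2nf_{\bf k}}{E_k+2nf_{\bf k}},\qquad u=\hat{\bf k}\cdot{\bf p},
\end{equation}
with $E_k=k^2/2$. In this notation $n_R/n=\int_{\bf k}1$. The perturbative values of the static quantities are \cite{KP,NBP}
\begin{equation}\label{weak}
\frac{n_s({\bf p})}n=1-4\int_{\bf k}u^2+o(R),\qquad
\gamma=4\int_{\bf k}f_{\bf k}(1-r_{\bf k})+o(R).
\end{equation}
Appendix~\ref{appB} derives them, with the remainders, from Eqs.~(\ref{ns}) and (\ref{gam}). It follows that
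\begin{align}
\lim_{T\to0}\frac{\tilde n_T}{T^2}&=\frac1{12}\,
\overline{\frac1{c_0}\Big\{1+\int_{\bf k}\Big[6u^2-2(1-r_{\bf k})\frac{f_{\bf k}}{f_{\bf p}}\Big]\Big\}}+o(R),\label{mixed}\\
\lim_{T\to0}\frac{{\cal F}_T}{T^4}&=-\frac{\pi^2}{90}\,
\overline{\frac1{c_0^3}\Big\{1+6\int_{\bf k}\Big[u^2-(1-r_{\bf k})\frac{f_{\bf k}}{f_{\bf p}}\Big]\Big\}}+o(R).
\end{align}

Two effects compete in Eq.~(\ref{mixed}). The loss of superfluid stiffness enhances the phase fluctuations, while the gain in compressional stiffness suppresses them. Let $\xi=1/\sqrt{gn}$ be the healing length. For $\sigma/\xi\to\infty$ we have $r_{\bf k}\to1$, and the first effect wins.

For $\sigma/\xi\to0$ the radial integrals of $1$, $r_{\bf k}$ and $r_{\bf k}^2$ are in the ratio $1:\frac14:\frac18$. The terms of order $T^2$ and $RT^2$ then read
\begin{equation}\label{white}
\tilde n_T\simeq\frac{T^2}{12\sqrt{gn}}\,\big({\cal Q}_{-1}+\nu{\cal B}\big),\qquad
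{\cal B}=6\big({\cal Q}_{-1}^\parallel\big)^2+3\big({\cal Q}_{-1}^\perp\big)^2-\tfrac32{\cal Q}_1{\cal Q}_{-3}.
\end{equation}
Here $\nu=R\xi/4\pi$ is the Huang-Meng fraction and ${\cal Q}_j=\overline{(f_{\bf p}/g)^{j/2}}$. The functions ${\cal Q}_j^\parallel$ and ${\cal Q}_j^\perp$ contain an extra factor $\cos^2\theta_{\bf p}$ and $\sin^2\theta_{\bf p}$, respectively. With $s^2=3\ed/(1-\ed)$, $l=s^{-1}\,{\rm arsinh}\,s$ and $l_\parallel=(\sqrt{1+s^2}-l)/2s^2$, we have
\[
(1-\ed)\,{\cal B}=6l_\parallel^2+3(l-l_\parallel)^2-\tfrac34\big(1+l/\sqrt{1+s^2}\big).
\]
This expression equals $1/2$ at $\ed=0$, changes sign between $\ed=0.63$ and $0.66$, and tends to $-3/4$ as $\ed\to1$. Weak short-range disorder thus \emph{reduces} the thermal depletion of a strongly dipolar gas, because it stiffens the soft phonons that travel across the dipoles.

\section{Superfluid fraction}\label{super}

We now impose a mean phase gradient ${\bf v}$ at fixed $n$. The thermal reduction of the superfluid density along the axis $i$ is
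\[
n_{n,T}^i=-\partial^2{\cal F}_T/\partial v_i^2\,\big|_{{\bf v}=0},
\]
where the spectrum is that of the flowing GP state. In this section we calculate the term of first order in $R$, and we make no claim about higher orders. By translation invariance this term is $\int d^3k\,(2\pi)^{-3}R_k\,{\cal K}_i({\bf k},T)$. Here ${\cal K}_i$ is the coefficient of $\lambda^2$ in $n_{n,T}^i$ for the potential $U=\sqrt2\lambda\cos{\bf k}\cdot{\bf r}$. We first show that the limit $T\to0$ commutes with these derivatives and with the integral.

Write $v_k=\hat{\bf k}\cdot{\bf v}$. In the cosine potential the local velocity is ${\bf v}_{\rm loc}={\bf v}+\hat{\bf k}(j/\rho-v_k)$, where the current $j$ is $v_k$ divided by the cell average of $1/\rho$. The density solves
\[
-\frac{\Delta\psi}{2\psi}+\frac{j^2}{2\rho^2}+f_{\bf k}\rho+U={\rm const}.
\]
At $\lambda=0$ and ${\bf v}=0$, the linearization multiplies the harmonic $\rho_l$ by $(lk)^2/4n+f_{\bf k}$. We apply the implicit function theorem in the norm $\sum_l(1+l^2k^2)|\rho_l|$. It gives a solution that is analytic in $(\lambda,{\bf v})$ on a complex neighborhood of zero independent of ${\bf k}$.

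The Hessian of the energy in density and phase is
\[
{\cal H}=(\delta\rho,J^*J\,\delta\rho)+\int\rho|\nabla\varphi|^2+2\int\delta\rho\;{\bf v}_{\rm loc}\cdot\nabla\varphi .
\]
In terms of the clean Hessian at rest it is ${\cal H}_0^{1/2}(1+B){\cal H}_0^{1/2}$, with $B$ analytic and $\|B\|\le C(|\lambda|+|{\bf v}|)$. We shrink the neighborhood so that $\|B\|\le1/2$. The Bogoliubov generator can then be written as ${\cal L}={\cal L}_0(1+B)$, where ${\cal L}_0$ is self-adjoint with the clean spectrum $\pm\varepsilon_{\bf q}$.

When $z^2$ is imaginary, $\|({\cal L}_0-z)^{-1}{\cal L}_0\|\le\sqrt2$. Hence $({\cal L}-z)^{-1}$ is a uniformly bounded analytic operator times $({\cal L}_0-z)^{-1}$. H\"older's inequality gives, for real $y$,
\[
\big|\tau[({\cal L}^2-iy)^{-2}]\big|\le C\int\frac{d^3q}{(\varepsilon_{\bf q}^2+|y|)^2}\le C|y|^{-1/2}.
\]
For real parameters, Cauchy's formula for $\Psi'(\varepsilon^2)$ yields
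\[
{\cal F}_T=-\frac1{4\pi}\int_{-\infty}^\infty\Psi(iy)\,\tau[({\cal L}^2-iy)^{-2}]\,dy,\qquad
\Psi(z)=-T\int_z^\infty\ln\big(1-e^{-\sqrt{z'}/T}\big)\,dz' .
\]
Since $|\Psi(iy)|\le CT^3e^{-\sqrt{|y|}/2T}$, the function ${\cal F}_T/T^4$ extends analytically in $(\lambda,{\bf v})$, with a bound that is uniform in $T$ and ${\bf k}$. By Vitali's theorem, convergence for real parameters implies convergence of its Taylor coefficients. Cauchy's estimates then allow us to pass to the limit under the ${\bf k}$ integral.

For real parameters, the min-max principle places the Bloch frequencies within factors $1\pm\|B\|$ of the clean ones. Only the lowest band near ${\bf q}=0$ therefore matters as $T\to0$. Let ${\bf q}=q{\bf p}\to0$, and use the variables $\delta\rho_l$ and $|{\bf q}+l{\bf k}|\varphi_l$. At frequencies of order $q$, the time derivative drops out of the equations with $l\ne0$, and these harmonics are eliminated by minimizing ${\cal H}$. The harmonics with $l=0$ act as changes of $n$ and of ${\bf v}$ along ${\bf p}$.

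What remains is the Hessian of the GP energy density ${\cal E}(n,{\bf v})$, taken without the uniform mean field, plus $f_{\bf p}|\delta\rho_0|^2$. Solving this $2\times2$ problem gives the slope of the band, and hence
\begin{equation}\label{cv}
c_{\bf v}=\partial_n\partial_p{\cal E}+\sqrt{(f_{\bf p}+\partial_n^2{\cal E})\,\partial_p^2{\cal E}},
\qquad\lim_{T\to0}\frac{{\cal F}_T}{T^4}=-\frac{\pi^2}{90}\,\overline{c_{\bf v}^{-3}},
\end{equation}
where $\partial_p={\bf p}\cdot\partial_{\bf v}$. This is the dipolar form of the sound velocity known for optical lattices \cite{lat}.

Linear response of the flowing condensate gives
\begin{equation}\label{Env}
{\cal E}=\tfrac12nv^2-\lambda^2n/{\cal D}+O(\lambda^4),\qquad{\cal D}=E_k+2nf_{\bf k}-2v_k^2 .
\end{equation}
Inserting this in Eq.~(\ref{cv}), we find $c_{\bf v}=c_0+{\bf p}\cdot{\bf v}+\lambda^2c_1+O(\lambda^4)$, with
\[
c_0c_1=\frac{{\cal D}_1-2c_0^2u^2}{{\cal D}^2}-\frac{{\cal D}_1^2}{{\cal D}^3},
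\qquad{\cal D}_1=2nf_{\bf k}-4c_0uv_k .
\]
The coefficient of $\lambda^2$ in $c_{\bf v}^{-3}$ is $-3c_1(c_0+{\bf p}\cdot{\bf v})^{-4}$. Differentiating twice in $v_i$, we obtain the terms of order $T^4$ and $RT^4$:
\begin{align}
n_{n,T}^i&\simeq\frac{2\pi^2T^4}{15}\;\overline{\frac1{c_0^5}\Big(p_i^2+\int_{\bf k}{\cal G}_i\Big)},\label{normal}\\
{\cal G}_i&=10p_i^2\Big[u^2-(1-r_{\bf k})\frac{f_{\bf k}}{f_{\bf p}}\Big]
-8(1-2r_{\bf k})\,u\,\hat k_ip_i
+r_{\bf k}\hat k_i^2\Big[3r_{\bf k}-2+6u^2\frac{f_{\bf p}}{f_{\bf k}}\Big].\nonumber
\end{align}
There is no sum over $i$. The parallel component corresponds to $i=z$ and the perpendicular one to $i=x$. The term $p_i^2$ is Landau's normal density, which is the only thermal term kept in Refs.~\cite{GP,Bou}.

Without the DDI the angular averages are elementary, and
\begin{equation}
n_{n,T}\simeq\frac{2\pi^2T^4}{45c_0^5}\Big[1+\frac13\int_{\bf k}\big(9r_{\bf k}^2+46r_{\bf k}-28\big)\Big].
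\end{equation}
The bracket is $1-\frac{41}8\nu$ for $\sigma\ll\xi$ and $1+\frac94(U_0/gn)^2$ for $\sigma\gg\xi$. As a check, the same two values follow when Eq.~(\ref{Env}), integrated over the spectrum, is inserted in the isotropic hydrodynamic formula of Ref.~\cite{BPS}.

Reference \cite{Mul} finds the factor $1+15(U_0/gn)^2$ from the pair part of the current correlator, taking $\sigma\to\infty$ before $T\to0$. Our order of limits is the opposite one, and ${\cal F}_T$ includes the rearrangement of the flowing condensate, so the two factors need not agree.

\section{Conclusion}\label{conc}

We have obtained the leading low-temperature depletion, anomalous density and free energy of a dipolar Bose gas in a 3D speckle of any strength. Rare regions do not change the powers of $T$, and the disorder enters the coefficients only through $n_s^\parallel$, $n_s^\perp$ and $\gamma$. For a weak speckle we have given the mixed disorder--temperature terms explicitly, including those of both superfluid components. A strong DDI reverses the effect of short-range disorder on the thermal depletion.

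These results hold within Bogoliubov theory. They describe a gas that is dilute enough, at the given disorder, for interactions between quasiparticles to be neglected, and they say nothing about the transition to a Bose glass. We have not estimated the temperature at which the asymptotic laws set in. The $T^4$ coefficient of the normal density at arbitrary disorder also remains open, since it involves fourth moments of the flow fields ${\bf G}_i$ that our estimates do not control.

\appendix
\section{The disordered condensate}\label{appA}

In this appendix $C$ and $c$ are positive constants, uniform in the box size and for bounded $U_0$.

\emph{Stability.} Consider two positive solutions of Eq.~(\ref{GPE}) with the same mean density, either periodic or stationary. Since $h_i\ge0$, the spatial mean of $\frac12|\nabla\psi_j|^2+V_i\rho_j$ is nonnegative, and it vanishes for $i=j$. Hence the mean of $(V_1-V_2)(\rho_1-\rho_2)$ is nonpositive. The chemical potentials cancel from this expression. Using $F\ge g_-$ and the Cauchy-Schwarz inequality, we obtain the first bound in Eq.~(\ref{props}). In a box it holds for each realization, with spatial $L^2$ norms.

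\emph{Concentration.} In a periodic box, $A$ is a normalized sum of the plane waves with $k\le1/2\sigma$, with independent Gaussian amplitudes. The GP energy is strictly convex in $\rho$ and has a unique positive minimizer. Let $X$ be any of $U$, $\rho$, $[F\rho]$ and $\min(\rho,n)$. For a deterministic function $\zeta$ we claim that
\begin{equation}\label{tail}
{\rm Prob}\Big(\Big|\int\zeta\,(X-\av X)\Big|>\lambda\Big)
\le C\Big(1+\frac{\|\zeta\|_{L^1}^2}{\lambda^2}\Big)e^{-c\lambda/\|\zeta\|_{L^2}} .
\end{equation}
Replace $|A|^2$ by $\min(|A|^2,I)$ and call the resulting field $X_I$. By stability, $\int\zeta X_I$ is a Lipschitz function of the Gaussian amplitudes, with constant $C\sqrt I\,\|\zeta\|_{L^2}$. Gaussian concentration \cite{Led} bounds the probability of a deviation $\lambda/2$ by $2\exp(-c\lambda^2/I\|\zeta\|_{L^2}^2)$. Stability also gives $\|X-X_I\|_2^2\le Ce^{-I}$. By Chebyshev's inequality, the remainder exceeds $\lambda/2$ with probability at most $Ce^{-I}\|\zeta\|_{L^1}^2/\lambda^2$. The choice $I=\lambda/\|\zeta\|_{L^2}$ proves Eq.~(\ref{tail}).

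\emph{Infinite volume.} Comparison with the uniform state bounds $\av{\rho^2+|\nabla\psi|^2}$. We integrate the GP equation against $1/\psi$ and against $\psi$. This shows that $\mu$ lies between the box averages of $U-U^2/4g_-n$ and of $U$.

By Rellich's theorem, $(A,\psi,[F\rho],\mu)$ converges in law along a subsequence of boxes to a translation-invariant solution, which inherits Eq.~(\ref{tail}). In particular its spatial mean density is $n$ almost surely. The local relation $\Delta[F\rho]=(g_-\Delta+3g\ed\partial_z^2)\rho$ passes to the limit. It identifies the limiting interaction field up to a constant, and that constant vanishes by Eq.~(\ref{tail}).

Since $V$ is locally square integrable, $\psi$ is continuous, and it is positive by Harnack's inequality. By stability, two limits that are conditionally independent given $A$ must coincide. Thus $\psi$ is a uniquely determined function of $A$, and the whole sequence converges.

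\emph{Negative moments.} The function $\ell=-\ln\psi$ satisfies
\begin{equation}\label{ric}
-\Delta\ell+|\nabla\ell|^2=2V .
\end{equation}
Let $\ell_r$ be its mean over the ball of radius $r$ about the origin. Let $d_r$ be $r$ times the root mean square of $\nabla\ell$ over that ball. We bound $\ell(0)$ by treating small, intermediate and large scales in turn.

At a small radius $r_0$, one has $\ell(0)-\ell_{r_0}=\int G\,(-\Delta\ell)\le2\int GV$. Here $G\ge0$ is supported in the ball and $\|G\|_{L^2}=C\sqrt{r_0}$. By Eq.~(\ref{tail}), this difference exceeds a large number $t$ with probability at most $Ce^{-ct/\sqrt{r_0}}$.

At intermediate radii, Poincar\'e's inequality gives $|\ell_{r/2}-\ell_r|\le Cd_r$. Multiplying Eq.~(\ref{ric}) by the square of a cutoff $\zeta$ at scale $r$ gives
\[
\int\zeta^2|\nabla\ell|^2\le4\int\zeta^2V+4\int|\nabla\zeta|^2 .
\]
By Eq.~(\ref{tail}), ${\rm Prob}(d_r>t_r)\le C\exp(-ct_r^2/\sqrt r)$ whenever $t_r\ge C(1+r)$. We use the radii $r=r_0,2r_0,\dots,\bar r$, with $\bar r$ comparable to a small fixed multiple of $t$, and we take $t_r=t(r/\bar r)^{1/4}$. For large $t$ these values are admissible, their sum is at most $Ct$, and each probability is at most $Ce^{-ct^{3/2}}$.

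At the radius $\bar r$, the relations $\av\rho=n$ and $\av{\rho^2}\le C$ imply $\av{\min(\rho,n)}\ge c$. By Eq.~(\ref{tail}), except with probability $Ce^{-c\bar r^{3/2}}$, we have $\ell\le C$ on a fixed fraction of the ball. Poincar\'e's inequality then gives $\ell_{\bar r}\le C+Cd_{\bar r}$.

Altogether, for $t$ larger than a threshold depending on $r_0$,
\[
{\rm Prob}\big(\ell(0)>Ct\big)\le Ce^{-ct/\sqrt{r_0}}+C\ln(t/r_0)\,e^{-ct^{3/2}},
\]
with $C$ and $c$ independent of $r_0$. Since $r_0$ can be taken arbitrarily small, every moment of $1/\rho=e^{2\ell}$ is finite.

\section{The weak-disorder limit}\label{appB}

Let $\eta$ be the field with Fourier components $-2U_{\bf k}/(E_k+2nf_{\bf k})$. It is quadratic in $A$ and band limited, so $\eta/U_0$ and its derivatives have exponential tails. The density $ne^\eta/\av{e^\eta}$ solves Eq.~(\ref{GPE}) exactly for a potential that differs from $U$ by $O(U_0^2)$ in the norm $\|\cdot\|_2$. By Eq.~(\ref{props}), the field $\delta=\rho/n-1$ therefore satisfies $\|\delta-\eta\|_2=O(U_0^2)$. In particular ${\rm Prob}(\delta<-\frac12)=O(U_0^4)$, and $n/\rho\to1$ in every $\|\cdot\|_p$ with $p<\infty$.

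\emph{Superfluid tensor.} Take $|{\bf v}|=1$ and split $\eta{\bf v}={\bf a}+{\bf t}$ into its longitudinal and transverse parts. The choice $\nabla\varphi=-{\bf a}$, approximated by smooth fields, bounds Eq.~(\ref{ns}) from above by $n(1-\av{|{\bf a}|^2})+O(U_0^3)$.

The current ${\bf j}=n({\bf v}+{\bf t})$ is divergence free, so completing the square bounds Eq.~(\ref{ns}) from below by $2n-\av{|{\bf j}|^2/\rho}$. We insert $n/\rho=1-\delta+\delta^2n/\rho$. On the event where $\delta\ge-\frac12$ and $|{\bf t}|\le1$, the factor $|{\bf v}+{\bf t}|^2n/\rho$ is bounded and tends to $1$ in probability. The complementary event has probability $O(U_0^4)$. It contributes $o(U_0^2)$ by H\"older's inequality, because $\delta^2n/\rho\le|\delta|+n/\rho$. Thus
\[
\av{|{\bf j}|^2/\rho}=n\big(1-\av{|{\bf t}|^2}+\av{\eta^2}\big)+o(U_0^2)
=n\big(1+\av{|{\bf a}|^2}\big)+o(U_0^2).
\]
The two bounds agree, and $\av{|{\bf a}|^2}=4\int_{\bf k}(\hat{\bf k}\cdot{\bf v})^2$.

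\emph{Compressional stiffness.} Put $\eta_1=\eta/U_0$. Trial fields $y\propto1+U_0z$ in Eq.~(\ref{gam}) give
\[
\limsup_{U_0\to0}\frac\gamma{U_0^2}\le\inf_z\Big\langle\frac{|\nabla z|^2}{4n}+(\eta_1+z)\,[F(\eta_1+z)]\Big\rangle .
\]
Conversely, for near minimizers $y$, the fields $(\rho y-1)/U_0$ and $\psi\nabla y/U_0$ are bounded in mean square, so we may assume that they converge weakly. Then
\[
\frac{ny-1}{U_0}=\frac n\rho\;\frac{\rho y-1-\delta}{U_0}
\]
and its gradient converge weakly with respect to $\|\cdot\|_{3/2}$, to some $z$ and $\nabla z$. The two original limits are therefore $\eta_1+z$ and $\nabla z/\sqrt n$, and lower semicontinuity gives the reverse inequality. Minimizing mode by mode gives the power spectrum of $\eta$ weighted by $f_{\bf k}E_k/(E_k+2nf_{\bf k})$. This completes the proof of Eq.~(\ref{weak}).

\begin{thebibliography}{99}
\bibitem{HM} K. Huang and H.-F. Meng, Phys. Rev. Lett. \textbf{69}, 644 (1992).
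\bibitem{GPS} S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B \textbf{49}, 12938 (1994).
\bibitem{LV} A. V. Lopatin and V. M. Vinokur, Phys. Rev. Lett. \textbf{88}, 235503 (2002).
\bibitem{AP} B. Abdullaev and A. Pelster, Eur. Phys. J. D \textbf{66}, 314 (2012).
\bibitem{KP} C. Krumnow and A. Pelster, Phys. Rev. A \textbf{84}, 021608(R) (2011).
\bibitem{NBP} B. Nikoli\'c, A. Bala\v z, and A. Pelster, Phys. Rev. A \textbf{88}, 013624 (2013).
\bibitem{GP} M. Ghabour and A. Pelster, \emph{Bogoliubov theory of dipolar Bose gas in weak random potential}, arXiv:1410.3070.
\bibitem{Bou} A. Boudjem\^aa, \emph{Dipolar Bose gas in a weak isotropic speckle disorder}, arXiv:1503.05579.
\bibitem{later} \emph{Effects of the Lee-Huang-Yang quantum corrections on a disordered dipolar Bose gas}, arXiv:1707.07477; \emph{Dipolar Bose gas with three-body interactions in weak disorder}, arXiv:1904.07649.
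\bibitem{GM14} C. Gaul and C. A. M\"uller, \emph{A grand-canonical approach to the disordered Bose gas}, arXiv:1402.4012.
\bibitem{Mul} C. A. M\"uller, \emph{Finite-temperature superfluid depletion of disordered Bose gases}, arXiv:2602.21380.
\bibitem{Yuk} V. I. Yukalov \emph{et al.}, \emph{Bose-Einstein-condensed gases in arbitrarily strong random potentials}, arXiv:0705.3768.
\bibitem{Fer} R. A. Ferrell, N. Menyh\'ard, H. Schmidt, F. Schwabl, and P. Sz\'epfalusy, Ann. Phys. (N.Y.) \textbf{47}, 565 (1968).
\bibitem{Gei} K. T. Geier, J. Maki, A. Biella, F. Dalfovo, S. Giorgini, and S. Stringari, Phys. Rev. Research \textbf{7}, 013187 (2025).
\bibitem{BPS} V. Berger, N. Prokof'ev, and B. Svistunov, arXiv:2506.22683 and arXiv:2605.00274.
\bibitem{GM11} C. Gaul and C. A. M\"uller, Phys. Rev. A \textbf{83}, 063629 (2011).
\bibitem{hom} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals} (Springer, 1994). For degenerate coefficients see P. Bella, B. Fehrman, and F. Otto, arXiv:1605.00687.
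\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Russ. Math. Surv. \textbf{32}(1), 15 (1977).
\bibitem{Naj} H. Najar, \emph{About a result of S. M. Kozlov}, arXiv:math-ph/0412012.
\bibitem{FK} T. Fack and H. Kosaki, Pacific J. Math. \textbf{123}, 269 (1986).
\bibitem{lat} M. Machholm, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{67}, 053613 (2003); E. Taylor and E. Zaremba, Phys. Rev. A \textbf{68}, 053611 (2003).
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon} (American Mathematical Society, 2001).
\end{thebibliography}

\end{document}
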